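\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rth}{\mathbb{R}^3}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title[Universal $L^p$ bounds]{Universal $L^p$ bounds for the Spatially Homogeneous Relativistic Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spatially homogeneous relativistic Boltzmann equation with a cross-section of size $g^ab(\theta)$, where $b$ is integrable. For $a>0$ and $1<p<\infty$ we prove that $\|f(t)\|_{L^p}\le C\|f_0\|_{L^p}$ for all $t\ge0$. The constant depends only on $p$ and the cross-section, and not on the mass, energy, entropy or any moment of the solution. The same holds for $p=\infty$ when $0<a<2$ and $b\in L^{2/(2-a)}$. For every $a>-1$ and $1<p\le\infty$, the estimate holds up to a power of the energy per particle. The proof combines Lorentz invariant estimates on the gain operator with a bound on the growth of the $L^p$ norm by the entropy production.
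\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A dilute gas of relativistic particles which is uniform in space is described by a density $f(t,v)\ge0$ in the momentum $v\in\rth$. In units where the rest mass and the speed of light are $1$, it solves
\begin{equation}\label{eq}
\partial_tf=Q(f,f)=\int_{\rth}dv_*\int_{\sph}d\omega\ \frac{g\sqrt s}{v^0v_*^0}\,\sigma(g,\theta)\,[f'f'_*-ff_*].
\end{equation}
Here $v^0=\sqrt{1+|v|^2}$, and $f,f_*,f',f'_*$ are the values of $f$ at $v,v_*,v',v'_*$. The relative momentum and the squared energy of the pair are
\[
g=g(v,v_*)=\sqrt{2(v^0v_*^0-v\cdot v_*-1)},\qquad s=g^2+4.
\]
In the center-of-momentum frame the outgoing momenta are $\pm\frac g2\omega$, and $\theta$ is the angle of deflection. In the original frame the outgoing energies are
\begin{equation}\label{energies}
v'^0,\ v_*'^0=\frac{v^0+v_*^0}2\pm\frac{g}{2\sqrt s}(v+v_*)\cdot\omega .
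\end{equation}
We split $Q(f,f)=Q^+(f,f)-fLf$ into its gain and loss terms.

The measure $d\mu=dv/v^0$ is Lorentz invariant. By \cite[Theorem 2]{S}, the collision measure
\[
dW=g\sqrt s\,\sigma(g,\theta)\,d\omega\,d\mu(v)\,d\mu(v_*)
\]
is a constant multiple of $s\sigma\,d\mu^{\otimes4}$ times the delta function expressing the conservation of energy and momentum. It is therefore invariant under Lorentz transformations and under the exchanges $(v,v_*)\leftrightarrow(v',v'_*)$ and $(v,v')\leftrightarrow(v_*,v'_*)$. The mass, the entropy and the entropy production are
\[
m=\int f\,dv,\qquad H(f)=\int f\log f\,dv,\qquad
D(f)=\frac14\int(ff_*-f'f'_*)\log\frac{ff_*}{f'f'_*}\,dW .
\]

\subsection{Previous results}
For the classical homogeneous equation with cutoff, $L^\infty$ bounds go back to Carleman \cite{Ca} and Arkeryd \cite{A83}, and $L^p$ bounds to Gustafsson \cite{Gu}. Mouhot and Villani \cite{MV} based the $L^p$ theory on the smoothing property of the gain operator found by Lions \cite{Li}. Merely integrable angular kernels are treated in \cite{AGT,AG}.

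For \eqref{eq}, the Cauchy problem was studied by Lee and Rendall \cite{LR} and by Strain and Yun \cite{SY}, and the smoothing property by Andr\'easson \cite{An}. The two results closest to ours are the following.
\begin{itemize}
\item Jang and Yun \cite{JY} propagate $L^p$ bounds, $1<p<\infty$, for $\sigma=Cg\sin\theta$. They require a moment of $f_0$ of higher order than the energy.
\item Jang, Strain and Yun \cite{JSY} propagate the $L^\infty$ bound for $\sigma\approx g$. They require $f_0\lesssim(v^0)^{-\rho}$ for some $\rho>5/2$.
\end{itemize}
In both works the resulting bound depends on these additional norms of $f_0$.

\subsection{Hypothesis on the collision cross-section}
Replacing $\sigma(g,\theta)$ by $[\sigma(g,\theta)+\sigma(g,\pi-\theta)]1_{\theta\le\pi/2}$ does not change $Q(f,f)$, so we take $\sigma$ supported in $\theta\le\pi/2$. Throughout the paper we assume
\begin{equation}\label{hyp}
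0\le\sigma(g,\theta)\le g^ab(\theta),\qquad \int_{\sph}\sigma(g,\theta)\,d\omega\ge c_0g^a,
\end{equation}
where $a>-1$, $c_0>0$, and $b\in L^1(\sph)$ is supported in $\theta\le\pi/2$. We put $k=a/2$. Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $a,b,c_0,p$ and on the parameters indicated.

\subsection{Spaces and solutions}
We write $\|f\|_{L^p_j}^p=\int(v^0)^j|f|^p\,dv$. A \emph{solution} is a nonzero, nonnegative $f\in C([0,\infty);L^1_{\max(k,0)})$ such that
\[
f(t)=f_0+\int_0^tQ(f,f)\,d\tau,\qquad \cE:=\sup_{t\ge0}\int v^0f(t,v)\,dv<\infty .
\]
Its mass is constant. For $a\le2$, every $L^1$ solution with finite conserved energy belongs to this class, by Scheff\'e's lemma. We do not assume the $H$-theorem, which is proved in Lemma \ref{qual}.

As in \cite{JY,JSY}, our results are a priori estimates. For existence see \cite{LR,SY}. For instance, \cite[Theorem 4.2]{SY} gives a global conservative solution when $\sigma\approx g$ and $f_0\in L^1_2$ has finite entropy.

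\subsection{Main results}
\begin{theorem}\label{main}
Assume \eqref{hyp} with $a>0$, and let $f$ be a solution with $f_0\in L^p$. Suppose that either
\begin{itemize}
\item[(i)] $1<p<\infty$, or
\item[(ii)] $p=\infty$, $a<2$ and $b\in L^{2/(2-a)}(\sph)$.
\end{itemize}
Then
\[
\sup_{t\ge0}\|f(t)\|_{L^p}\le C\|f_0\|_{L^p},
\]
where $C$ depends only on $p,a,b,c_0$.
\end{theorem}

The cross-sections of \cite{JY} and \cite{JSY} have $a=1$ and bounded $b$, so for them the theorem covers all $1<p\le\infty$. It removes the extra moment and the pointwise decay, and the bound is linear in the same norm of the datum. Apart from the value of $C$ this is optimal, as $t=0$ shows. Case (ii) includes $\sigma=g^a\sin^\gamma\theta$ for $0<a<\min(2,2+\gamma)$.

The second theorem includes the constant cross-section $a=0$ and a range of soft potentials.

\begin{theorem}\label{second}
Assume \eqref{hyp}, let $1<p\le\infty$, and let $f$ be a solution with $f_0\in L^p$. Then, with $\beta=6(3+a)/(1+a)$,
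\begin{equation}\label{meanenergy}
\sup_{t\ge0}\|f(t)\|_{L^p}\le C(\cE/m)^{\beta}\|f_0\|_{L^p}.
\end{equation}
If $p<\infty$ and $a\le2$, then also, for almost every $t$,
\begin{equation}\label{diffineq}
\frac d{dt}\|f\|_{L^p}^p\le C_1-C_2\|f\|^p_{L^p_{a/2}},
\end{equation}
where $C_1,C_2>0$ depend only on $p,a,b,c_0,m,\cE$ and $H(f_0)$.
\end{theorem}

Inequality \eqref{diffineq} replaces the differential inequality of \cite{JY}. The arXiv version of that paper states the dissipative term with the weight $v^0$. For $a=1$, however, one has $Lf\lesssim\|f\|_{L^1_{1/2}}(v^0)^{1/2}$, so the loss term provides the weight in \eqref{diffineq}. We do not know whether the factor $(\cE/m)^\beta$ can be removed in the cases not covered by Theorem \ref{main}, and we have not optimized $\beta$.

We now describe the method. The gain term can compete with the loss term at a height $\rho$ only if $f$ is of size $\rho$ on a set of nearly maximal volume for its diameter, and this set accounts for a fixed part of its own collision frequency. For $a>0$ the entropy rules this out unless $\rho\lesssim e^{H/m}$. From this we deduce
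\[
\frac d{dt}\int(f-K)_+^p\,dv\lesssim K^{p-1}D(f)\qquad\text{for }K\ge Ce^{H(f)/m}.
\]
Since $e^{H/m}$ decreases as entropy is produced, the total growth is bounded by a geometric series. The case $p=\infty$ needs a further argument, because a dense group of fast particles can feed slow ones in a very short time. We exclude this by comparing the histories of two momenta.

Several ingredients have classical models. Estimate \eqref{young} is a relativistic Young inequality in the spirit of \cite{Gu,ACG}, and the splitting of $b$ is as in \cite{MV,AGT}. Lemma \ref{key} is an elementary form of the smoothing effect of \cite{Li,An}. The comparison of gain and loss through $D(f)$ is due to Arkeryd \cite{A84}, and our proof of the $H$-theorem is of the type given by Lu \cite{Lu}. We also use the Pythagorean identity of \cite{JY}.

\subsection{Outline of the paper}
Section \ref{s2} treats the geometry of the mass shell and two consequences of the entropy. Section \ref{s3} estimates the gain operator. The theorems are proved in Section \ref{s4} for $p<\infty$ and in Section \ref{s5} for $p=\infty$.

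\section{Preliminary lemmas}\label{s2}
Set
\[
B(g)=g^{1+a}\sqrt{g^2+4},\qquad B(v,w)=B(g(v,w)),\qquad V(G)=\min(G^2,G^3).
\]
For $\Lambda\ge1$ we have
\begin{equation}\label{scaling}
\Lambda^{1+a}\le \frac{B(\Lambda G)}{B(G)}\le\Lambda^{2+a},\qquad \Lambda^2\le\frac{V(\Lambda G)}{V(G)}\le\Lambda^3 .
\end{equation}
For $x\ge0$ define $G_x$ by $V(G_x)=x$, and let $\Theta(x)=xB(G_x)$. We work with the Lorentz invariant operators
\begin{align*}
\cL h(v)&=\int B(v,w)h(w)\,d\mu(w),\\
\cG(h_1,h_2)(v)&=\iint B(g)b(\theta)h_1(v')h_2(v'_*)\,d\omega\,d\mu(v_*),
\end{align*}
acting on nonnegative functions. By \eqref{hyp} and the symmetries of the collision measure,
\begin{gather}
v^0Q^+(f,f)\le\cG(f,f),\qquad c_0\cL f\le v^0Lf\le\|b\|_{L^1}\cL f,\label{compare}\\
\int\cG(h_1,h_2)\,d\mu=\|b\|_{L^1}\int h_1\cL h_2\,d\mu=\|b\|_{L^1}\int h_2\cL h_1\,d\mu.\label{total}
\end{gather}

In Sections \ref{s2} and \ref{s3}, $f\ge0$ is a fixed function of $v$ with mass $m>0$ and energy at most $\cE$, and $N=\int(v^0)^kf\,dv$ is finite. We assume $H=H(f)$ finite whenever it appears. The collision rate of the particles in a set $S$ is measured by
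\[
\cR(S)=\int_Sf\cL f\,d\mu,\qquad \cR=\cR(\rth).
\]
We also put
\[
q(v,w)=\frac{B(v,w)}{(v^0w^0)^{1+k}},\qquad \ell(v)=\int q(v,w)(w^0)^kf(w)\,dw .
\]
Then $\cL f=(v^0)^{1+k}\ell$, $Lf\approx(v^0)^k\ell$, and $\cR=\int\ell\,(v^0)^kf\,dv$. Diameters of sets are always measured with $g$.

\begin{lemma}\label{geom}
The function $\dist(v,w)=g(v,w)/\sqrt{v^0w^0}$ is a metric, that is,
\begin{equation}\label{triangle}
g(v,w)\le\sqrt{w^0/z^0}\,g(v,z)+\sqrt{v^0/z^0}\,g(z,w).
\end{equation}
Moreover $\dist^{2+a}\le q\lesssim1$, and
\begin{gather}
q(v,w)\lesssim q(v,z)+q(z,w),\label{quasi}\\
B(v,w)\,\cR\lesssim\cL f(v)\,\cL f(w).\label{ptolemy}
\end{gather}
Finally, a set $S$ of diameter at most $G$ satisfies $\mu(S)\lesssim V(G)$.
\end{lemma}

\begin{proof}
Let $\xi(v)=(v,1)/v^0$, a unit vector of $\mathbb R^4$. Expanding the square gives $\dist(v,w)=|\xi(v)-\xi(w)|$. Hence $\dist$ is a metric, $\dist\le2$, and $|1/v^0-1/w^0|\le\dist$. It follows that
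\[
q=\dist^{1+a}\Big(\dist^2+\frac4{v^0w^0}\Big)^{1/2}\approx\dist^{1+a}\Big(\dist+\frac1{v^0}\Big)\approx\dist^{1+a}\Big(\dist+\frac1{w^0}\Big).
\]
One of $\dist(v,z)$, $\dist(z,w)$ is at least $\dist(v,w)/2$, and this gives \eqref{quasi}.

We next claim that
\[
q(v,w)q(z,y)\lesssim q(v,z)q(w,y)+q(v,y)q(w,z).
\]
By symmetry, assume that $q(v,z)$ is the smallest of the four factors on the right. Then \eqref{quasi} gives $q(v,w)\lesssim q(w,z)$ and $q(z,y)\lesssim q(v,y)$, which proves the claim. Integrating it against $(z^0y^0)^kf(z)f(y)\,dz\,dy$ gives \eqref{ptolemy}.

For the last statement we may assume that $G$ is the exact diameter. If $G\le1$, then in the rest frame of one of its points $S$ lies in $\{|w|\lesssim G\}$. If $G>1$, choose $z,y\in S$ with $g(z,y)\ge G/2$ and pass to their center-of-momentum frame. For $w\in S$,
\[
w^0\sqrt{g(z,y)^2+4}=2+\tfrac12\big(g(w,z)^2+g(w,y)^2\big)\le3G^2 .
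\]
Thus $w^0\le6G$, and $\mu(S)\lesssim G^2$.
\end{proof}

In particular $0<\cR\lesssim N^2$. Integrating \eqref{ptolemy} in $w$ gives
\begin{equation}\label{share}
\cL(f1_S)\lesssim\frac{\cR(S)}{\cR}\,\cL f .
\end{equation}

The next lemma says that a small collision frequency forces a large entropy.

\begin{lemma}\label{gibbs}
Let $M\ge1$, $G>0$ and $1\le\lambda\le z^0$. Suppose that
\[
\lambda\,\cL f(z)\le MmB(G),\qquad\int f(w)\log^+(w^0/\lambda)\,dw\le m\log M .
\]
Then $m\lesssim M^\beta e^{H/m}\lambda V(G)$.
\end{lemma}

\begin{proof}
Let $\Xi(w)=\max\{1,w^0/\lambda,g(z,w)/G\}$. By \eqref{triangle}, the set $\{\Xi\le R\}$ has diameter at most $2R^{3/2}G$. Its Lebesgue measure is therefore $\lesssim R^{11/2}\lambda V(G)$, and so $\int\Xi^{-6}dw\lesssim\lambda V(G)$. By \eqref{scaling},
\[
(1+a)\log^+\frac{g(z,w)}G\le\log^+\frac{\lambda B(z,w)}{w^0B(G)}+\log^+\frac{w^0}\lambda .
\]
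By Jensen's inequality, the first term on the right has mean at most $\log(2M)$ with respect to $f\,dw/m$. Thus $6\int f\log\Xi\,dw\le m(\beta\log M+C)$. The lemma now follows from Gibbs' inequality
\[
H\ge m\log\Big(m\Big/\!\int\Xi^{-6}dw\Big)-6\int f\log\Xi\,dw.\qedhere
\]
\end{proof}

We define the critical height
\[
\cK=\cK(f)=\begin{cases}e^{H/m}&\text{if }a>0,\\(\cE/m)^\beta e^{H/m}&\text{if }-1<a\le0.\end{cases}
\]

\begin{lemma}\label{noself}
For every $M\ge1$ there is $C_M$ such that, if $f\ge\rho\ge C_M\cK$ on a set $S$, then
\[
\cR(S)\ge M\rho^2\mu(S)\,\Theta(\mu(S)).
\]
\end{lemma}

\begin{proof}
Let $x=\mu(S)\le m/\rho$ and $G=G_x$. Suppose that $f\ge\rho$ on $S$ and that the conclusion fails. Then $x>0$ and
\begin{equation}\label{fails}
\int_S\cL f\,d\mu\le M\rho x^2B(G).
\end{equation}
We show that $\rho\lesssim_M\cK$.

Let $\lambda$ be a median of $v^0$ on $S$ with respect to $\mu$. The sets $S_+=S\cap\{v^0\ge\lambda\}$ and $S_-=S\cap\{v^0\le\lambda\}$ have measure at least $x/2$. Hence $m\ge\rho\lambda x/2$, and by \eqref{fails} some $z\in S_+$ satisfies $\lambda\cL f(z)\le4MmB(G)$. Jensen's inequality gives
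\[
\int f\log^+(w^0/\lambda)\,dw\le m\log(\cE/m).
\]
Lemma \ref{gibbs} then yields $\rho\le2m/(\lambda x)\lesssim_M(\cE/m)^\beta e^{H/m}$, which settles the case $a\le0$.

Now let $a>0$. Fix $w$ and put $y=\sqrt{w^0/\lambda}$. By \eqref{triangle}, the set $\{v\in S_-:g(v,w)\le\delta Gy\}$ has diameter at most $2\delta G$. For a small absolute constant $\delta$, its measure is at most $x/4$. On the rest of $S_-$ we have $g(v,w)\ge\delta Gy$, and also
\[
g(v,w)^2+4\ge2w^0(v^0-|v|)\ge w^0/v^0\ge y^2 .
\]
So $B(v,w)\gtrsim y^{2+a}B(G)$ there, and
\[
\int_SB(v,w)\,d\mu(v)\gtrsim xB(G)(w^0/\lambda)^{1+k}.
\]
Inserting this in \eqref{fails} gives $\int(w^0/\lambda)^kf\,dw\lesssim M\rho\lambda x\le2Mm$. Since $k>0$, Jensen's inequality gives $\int f\log^+(w^0/\lambda)\,dw\lesssim_Mm$. Lemma \ref{gibbs} now yields $\rho\lesssim_Me^{H/m}$.
\end{proof}

We close the section with a Carleman-type representation. Fix $v$ and pass to its rest frame. Describe a momentum $w$ by $r=g(v,w)$ and its direction $n\in\sph$, and write $h(r,n)$ for $h(w)$. Then $w^0=1+r^2/2$, $|w|=\frac r2\sqrt{r^2+4}$, and
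\[
d\mu=\varpi(r)\,dr\,dn,\qquad\varpi(r)=\tfrac12r^2\sqrt{r^2+4}.
\]
Let $\cA_\alpha$ be the operator on $L^2(\sph)$ that averages over circles of angular radius $\alpha$.

\begin{lemma}\label{carleman}
Let $g_1=g\sin\frac\theta2$ and $g_2=g\cos\frac\theta2$. Then
\[
\cG(h_1,h_2)(v)=2\pi\int_0^\infty\!\!\int_0^{\pi/2}\varpi(g)B(g)\,b(\theta)\sin\theta\,\big\langle h_1(g_1,\cdot),\cA_\alpha h_2(g_2,\cdot)\big\rangle\,d\theta\,dg,
\]
where $\alpha=\alpha(g,\theta)$ satisfies $\sin\alpha\ge2/\sqrt s$.
\end{lemma}

\begin{proof}
In the center-of-momentum frame the four momenta lie on a sphere of diameter $g$, and their relative momenta are chord lengths. Thus $g(v,v')=g_1$, $g(v,v'_*)=g_2$ and $g(v',v'_*)^2=g_1^2+g_2^2$; compare \cite[Proposition 2.7]{JY}. In the rest frame of $v$ the last identity reads $v'\cdot v'_*=g_1^2g_2^2/4$. Hence the angle $\alpha$ between $v'$ and $v'_*$ satisfies
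\[
\cos\alpha=\frac{g_1g_2}{\sqrt{(g_1^2+4)(g_2^2+4)}},\qquad\sin^2\alpha=\frac{4s}{(g_1^2+4)(g_2^2+4)}\ge\frac4s .
\]
Given $(g,\theta)$, the distribution of the directions of $v'$ and $v'_*$ is rotation invariant. It is therefore the uniform distribution on pairs of directions at angle $\alpha$.
\end{proof}

For $\delta>0$ let $b_\delta=b\,1_{\{\theta\ge\delta,\ b\le1/\delta\}}$ and $b^\delta=b-b_\delta$, and split $\cG=\cG_\delta+\cG^\delta$ accordingly. Note that $\|b^\delta\|_{L^1}\to0$ as $\delta\to0$. Substituting $r=g_2\ge g/\sqrt2$, or $r=g_1$, in Lemma \ref{carleman} gives
\begin{equation}\label{young}
\cG(1,h)\lesssim\cL h,\qquad\cG^\delta(1,h)\lesssim\|b^\delta\|_{L^1}\cL h,\qquad\cG_\delta(h,1)\le C_\delta\cL h .
\end{equation}
If $\phi\ge0$ is nondecreasing, then $\phi(f)f'\le\phi(f)f+\phi(f')f'$. With \eqref{total} and \eqref{young} this gives
\begin{equation}\label{rearr}
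\int\phi(f)\,\cG(f,h)\,d\mu\lesssim\int\phi(f)f\,\cL h\,d\mu ,
\end{equation}
uniformly in $\phi$. The same holds for $\cG^\delta$, with a factor $\|b^\delta\|_{L^1}$ on the right.

\section{$L^p$ estimates on the gain operator}\label{s3}
The main estimate of this section is the following.

\begin{theorem}\label{gain}
For $1<p<\infty$ and $\eps>0$,
\[
\int f^{p-1}\cG(f,f)\,d\mu\le\eps\int f^p\cL f\,d\mu+C_\eps\cK^{p-1}\cR .
\]
\end{theorem}

We begin with a pointwise bound for indicator functions.

\begin{lemma}\label{key}
Let $\eps>0$, let $S_1,S_2$ be sets of finite measure, and let $x=\min_i\mu(S_i)$. Then at every point
\[
\cG(1_{S_1},1_{S_2})\le\eps\,\cL(1_{S_1}+1_{S_2})+C_\eps\Theta(x).
\]
\end{lemma}

\begin{proof}
We may assume $x>0$. Fix $\delta$ so that $\cG^\delta(1,1_{S_2})\le\frac\eps3\cL1_{S_2}$. Let $R,\Lambda\ge1$ and $G=\Lambda G_x$. We apply Lemma \ref{carleman} to $\cG_\delta$.

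If $g\le G$, then $g_1,g_2\le G$. By \eqref{young}, this region contributes at most $C_\delta xB(G)\le C_\delta\Lambda^{2+a}\Theta(x)$.

For $g>G$, let $\Omega_i=\{n:(g_i,n)\in S_i\}$. On spherical harmonics of degree $j$, the operator $\cA_\alpha$ is multiplication by the Legendre polynomial $P_j(\cos\alpha)$. We have $|P_j(\cos\alpha)|\le1$, and Bernstein's inequality \cite[Theorem 7.3.3]{Sz} gives $|P_j(\cos\alpha)|\le(j\sin\alpha)^{-1/2}$ for $j\ge1$. The projection onto degree $j$ has a kernel bounded by $(2j+1)/4\pi$. Splitting the expansion at the degree $\lceil R\sqrt s\,\rceil$, we get
\[
\langle1_{\Omega_1},\cA_\alpha1_{\Omega_2}\rangle\lesssim R^{-1/2}(|\Omega_1|+|\Omega_2|)+R^2s\,|\Omega_1||\Omega_2| .
\]
By \eqref{young}, the first term contributes at most $C_\delta R^{-1/2}\cL(1_{S_1}+1_{S_2})$.

For the second term we use $b_\delta\le1/\delta$, $dg\,d\theta=2\,dg_1dg_2/g$ and $s/g\approx\varpi(g)/V(g)$. On the support of $b_\delta$ we have $g_1\approx_\delta g_2\approx g$. The contribution is therefore at most
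\[
\frac{C_\delta R^2}{V(G)}\min\big\{\mu(S_1)\cL1_{S_2},\ \mu(S_2)\cL1_{S_1}\big\}\le C_\delta R^2\Lambda^{-2}\cL(1_{S_1}+1_{S_2}).
\]
It remains to choose $R$ large, and then $\Lambda$ large.
\end{proof}

For a set $S$ we write $S_v=\{w\in S:w^0\ge v^0/2\}$.

\begin{lemma}\label{pointwise}
Let $\eps>0$, and let $\Lambda$ be sufficiently large depending on $\eps$. If $0\le h\le\min(f,A)$ and $S=\{h>A/\Lambda\}$, then
\[
\cG(h,h)(v)\le\eps A\,\cL f(v)+\Lambda A\min\big\{A\Theta(\mu(S_v)),\ \cL(f1_S)(v)\big\}.
\]
\end{lemma}

\begin{proof}
Choose $\delta$ so that $\cG^\delta(h,h)\le\frac\eps3A\cL f$, and let $Z=\{h>A/\Lambda_1\}$. By \eqref{young}, the part of $\cG_\delta(h,h)$ where $v'\notin Z$ or $v'_*\notin Z$ is at most $C_\delta(A/\Lambda_1)\cL f$. We fix $\Lambda_1$ so that this is at most $\frac\eps3A\cL f$.

The remaining part is at most $\cG(h1_Z,h1_Z)\lesssim A\cL(f1_Z)$. Since $v'^0+v_*'^0\ge v^0$, it is also at most
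\[
A^2\big[\cG(1_{Z_v},1_Z)+\cG(1_Z,1_{Z_v})\big](v)\le4\eps'A^2\cL1_Z(v)+C_{\eps'}A^2\Theta(\mu(Z_v)),
\]
by Lemma \ref{key}. As $A1_Z\le\Lambda_1f$, we take $\eps'=\eps/(12\Lambda_1)$. Finally, $Z\subset S$ for $\Lambda\ge\Lambda_1$.
\end{proof}

\begin{lemma}\label{levels}
Let $1\le p<\infty$, $\Lambda_0\ge1$ and $\eps>0$. Let $\Gamma(v)$ be the part of $\cG(f,f)(v)$ where $f',f'_*\le\Lambda_0f(v)$. There is $C=C(\eps,\Lambda_0)$ such that
\[
\int_{\{f>C\cK\}}f^{p-1}\Gamma\,d\mu\le\eps\int f^p\cL f\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $Z=\{\rho<f\le2\rho\}$, $A=2\Lambda_0\rho$ and $h=f1_{f\le A}$, so that $\Gamma\le\cG(h,h)$ on $Z$. Apply Lemma \ref{pointwise} with a parameter $\eps_1$ and with $\Lambda\ge2\Lambda_0$. Then $Z\subset S=\{A/\Lambda<f\le A\}$. If $A/\Lambda\ge C_M\cK$, Lemma \ref{noself} gives
\[
\int_Z\Gamma\,d\mu\le\eps_1A\int_Z\cL f\,d\mu+\Lambda A^2\mu(S)\Theta(\mu(S))\le2\Lambda_0\eps_1\cR(Z)+\frac{\Lambda^3}M\cR(S).
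\]
Multiply by $(2\rho)^{p-1}$ and sum over $\rho=2^jC\cK$, $j\ge0$, where $C=\Lambda C_M$. We have $2\rho\le\Lambda f$ on $S$, and each point lies in at most $1+\log_2\Lambda$ of the sets $S$. The sum is thus at most
\[
\Big(2^p\Lambda_0\eps_1+\frac{\Lambda^{p+2}(1+\log_2\Lambda)}M\Big)\int f^p\cL f\,d\mu .
\]
Choose $\eps_1$ small, which fixes $\Lambda$, and then choose $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gain}]
Where $f'>\Lambda_0f$ we have $f^{p-1}f'f'_*\le\Lambda_0^{1-p}(f')^pf'_*$, and similarly where $f'_*>\Lambda_0f$. By \eqref{total}, these regions contribute at most $C\Lambda_0^{1-p}\int f^p\cL f\,d\mu$. Fix $\Lambda_0$ large. The rest is handled by Lemma \ref{levels} on $\{f>C\cK\}$, and by \eqref{total} on the complement.
\end{proof}

We need two more estimates. The first says that particles above the critical height cannot collide often without producing entropy.

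\begin{proposition}\label{production}
For every $\eps>0$ there is $C_\eps$ such that
\[
\cR(\{f>C_\eps\cK\})\le\eps\cR+CD(f).
\]
\end{proposition}

\begin{proof}
Let $F=\max(f,f_*,f',f'_*)$. The symmetries of $dW$ act transitively on the four momenta, and they preserve $F$ and $\max(ff_*,f'f'_*)$. Hence
\[
c_0\cR(\{f>K\})\le\int_{\{F>K\}}\max(ff_*,f'f'_*)\,dW\le4\int_{\{f=F>K\}}\max(ff_*,f'f'_*)\,dW .
\]
Now $\max(x,y)\le2y+\frac2{\log2}(x-y)\log\frac xy$. So the right side is at most
\[
8\int_{\{f>K\}}\Gamma\,d\mu+CD(f),
\]
where $\Gamma$ is defined with $\Lambda_0=1$. Apply Lemma \ref{levels} with $p=1$.
\end{proof}

The second says that if the particles above some height collide rarely, then the loss term dominates at greater heights.

\begin{lemma}\label{damping}
There are $\eps_0>0$ and $C_0\ge1$ with the following property. If $\cR(\{f>K\})\le\eps_0\cR$, then for every nondecreasing $\phi\ge0$ vanishing on $[0,C_0K]$,
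\[
\int\phi(f)\,\cG(f,f)\,d\mu\le\frac{c_0}2\int\phi(f)f\cL f\,d\mu .
\]
\end{lemma}

\begin{proof}
We have
\[
\cG(f,f)\le\cG^\delta(f,f)+\cG(f,f1_{f>K})+K\cG_\delta(f,1).
\]
By \eqref{rearr}, \eqref{share} and \eqref{young}, the left side in the lemma is at most
\[
\big(C\|b^\delta\|_{L^1}+C\eps_0+C_\delta/C_0\big)\int\phi(f)f\cL f\,d\mu .
\]
Choose $\delta$ and $\eps_0$ small, and then $C_0$ large.
\end{proof}

\section{Propagation of $L^p$ estimates}\label{s4}
From now on $f$ is a solution. Since $\cR\lesssim N^2$, both terms of $Q(f,f)$ are bounded in $L^1$, locally in time. Hence $t\mapsto f(t,v)$ is absolutely continuous for almost every $v$, and the chain rule applies. We first check that the integrals used below are finite.

\begin{lemma}\label{qual}
Let $f_0\in L^p$ with $1<p<\infty$, and let $T<\infty$. Then $f\in L^\infty(0,T;L^p)$ and $\int_0^T\!\int f^p\cL f\,d\mu\,dt<\infty$. Moreover,
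\begin{equation}\label{H}
H(f(t))+\int_0^tD(f(\tau))\,d\tau\le H(f_0).
\end{equation}
If $f_0\in L^\infty$, then $f$ is bounded on $[0,T]\times\rth$.
\end{lemma}

\begin{proof}
The function $\cR$ is continuous and positive on $[0,T]$. The family $\{(v^0)^kf(t)\}_{t\le T}$ is compact in $L^1$, and $|\{f>K\}|\le m/K$. Therefore
\[
\cR(\{f>K\})\lesssim N\int_{\{f>K\}}(v^0)^kf\,dv\longrightarrow0\qquad(K\to\infty),
\]
uniformly on $[0,T]$. So Lemma \ref{damping} applies on $[0,T]$ with some $K$ that depends on the solution. Take $K'\ge C_0K$, test the equation with the bounded function $\min((f-K')_+,n)^{p-1}$, and let $n\to\infty$. We obtain
\[
\frac1p\int(f(t)-K')_+^p\,dv+\frac{c_0}2\int_0^t\!\!\int(f-K')_+^{p-1}f\cL f\,d\mu\,d\tau\le\frac1p\int(f_0-K')_+^p\,dv .
\]
This proves the first two claims. If $f_0\in L^\infty$, taking $K'\ge\|f_0\|_{L^\infty}$ proves the last one.

For \eqref{H}, note that $f(t)\log f(t)\in L^1$ because $f(t)\in L^1_1\cap L^p$. Test the equation with $\log(1+f/\eta)$, where $0<\eta\le1$. All terms are integrable, by \eqref{rearr} and the bounds just proved. Symmetrizing and using the conservation of mass, we find
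\[
\Big[\int\big(f\log(f+\eta)+\eta\log(1+f/\eta)\big)\,dv\Big]_0^t+\frac14\int_0^t\!\!\int I_\eta\,dW\,d\tau=0,
\]
where
\[
I_\eta=(ff_*-f'f'_*)\log\frac{(f+\eta)(f_*+\eta)}{(f'+\eta)(f'_*+\eta)} .
\]
As $\eta\to0$, the bracket tends to $H(f(t))-H(f_0)$ by dominated convergence. If $ff_*>f'f'_*$, then
\[
I_\eta\ge-ff_*\log\Big(1+\frac{f'+f'_*}{f+f_*}\Big)\ge-(f_*f'+ff'_*).
\]
By symmetry the same lower bound holds in the opposite case. It is integrable, since
\[
\int f_*f'\,dW=\int ff'_*\,dW\le\int f\,\cG(1,f)\,d\mu\lesssim\cR .
\]
Fatou's lemma gives \eqref{H}.
\end{proof}

\begin{proposition}\label{lyap}
Let $1<p<\infty$. At each time at which $\int f^p\cL f\,d\mu<\infty$, and for all $K\ge C\cK(f)$,
\[
\int(f-K)_+^{p-1}Q(f,f)\,dv\lesssim K^{p-1}D(f).
\]
\end{proposition}

\begin{proof}
Let $K_1=C_\eps\cK$ be given by Proposition \ref{production} with $\eps=\eps_0/2$, and let $K\ge C_0K_1$. If $\cR(\{f>K_1\})\le\eps_0\cR$, the left side is nonpositive by Lemma \ref{damping} and \eqref{compare}.

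Otherwise Proposition \ref{production} gives $\cR\lesssim D(f)$. We have
\[
(f-K)_+^{p-1}f\ge2^{1-p}f^p-K^{p-1}f .
\]
Theorem \ref{gain} with $\eps=2^{1-p}c_0$ then bounds the left side by $CK^{p-1}\cR\lesssim K^{p-1}D(f)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second} for $p<\infty$]
Let $\cK_0=\cK(f_0)$ and
\begin{equation}\label{Delta}
\Delta(t)=\frac1m\int_0^tD(f(\tau))\,d\tau .
\end{equation}
By \eqref{H}, $\Delta$ is finite and $\cK(f(t))\le\cK_0e^{-\Delta(t)}$. For integers $j\ge0$ let $t_j=\inf\{t:\Delta(t)\ge j\}\in[0,\infty]$ and $K_j=C\cK_0e^{-j}$. For finite $t\in[t_j,t_{j+1}]$, Proposition \ref{lyap} gives
\[
\|(f(t)-K_j)_+\|_{L^p}^p\le\|f(t_j)\|_{L^p}^p+CK_j^{p-1}m .
\]
Since $\|\min(f,K_j)\|_{L^p}^p\le K_j^{p-1}m$, it follows that
\[
\|f(t)\|_{L^p}\le\|f(t_j)\|_{L^p}+C(K_j^{p-1}m)^{1/p}.
\]
Summing the geometric series,
\[
\sup_{t\ge0}\|f(t)\|_{L^p}\le\|f_0\|_{L^p}+C(\cK_0^{p-1}m)^{1/p}.
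\]
By Jensen's inequality, $me^{(p-1)H(f_0)/m}\le\|f_0\|_{L^p}^p$. This proves Theorem \ref{main}(i), and \eqref{meanenergy} for $p<\infty$.

Now let $a\le2$, so that $\cR\lesssim\cE^2$. Theorem \ref{gain} with $\eps=c_0/2$ gives
\[
\frac1p\frac d{dt}\|f\|_{L^p}^p\le C\cK_0^{p-1}\cE^2-\frac{c_0}2\int f^p(v^0)^k\ell\,dv ,
\]
and it remains to bound $\ell$ from below. At least half of the mass lies in $\{w^0\le R\}$, where $R=2\cE/m$. The set $\{w^0\le R,\ \dist(v,w)\le\delta\}$ has diameter at most $2R\delta$, so its Lebesgue measure is $\lesssim R^3\delta^2$. The energy bound and \eqref{H} give a bound on $\int f\log^+f\,dv$. Hence this set carries mass at most $m/4$ for some $\delta=\delta(m,\cE,H(f_0))>0$. Therefore $\ell\ge\frac m4\delta^{2+a}\min(1,R^k)$, and \eqref{diffineq} follows.
\end{proof}

\section{Propagation of $L^\infty$ estimates}\label{s5}
Let $A_0=\|f_0\|_{L^\infty}$. Fix $T<\infty$, and let $A$ be the essential supremum of $f$ on $[0,T]\times\rth$, which is finite by Lemma \ref{qual}. After discarding a null set of momenta, each function $t\mapsto f(t,v)$ is absolutely continuous, is bounded by $A$, and solves \eqref{eq}. By \eqref{H},
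\begin{equation}\label{HA}
e^{H(f(t))/m}\le A_0e^{-\Delta(t)},
\end{equation}
with $\Delta$ as in \eqref{Delta}.

Call $(\tau,v)$ \emph{$\eps$-exceptional} if $Q^+(f,f)(\tau,v)>\eps A\,Lf(\tau,v)$. By Lemma \ref{pointwise} and \eqref{compare}, there is $\Lambda=\Lambda(\eps)\ge1$ such that at any such point, with $S=\{f(\tau)>A/\Lambda\}$,
\begin{equation}\label{exc}
\cL f(v)\le\Lambda A\,\Theta(\mu(S_v))\qquad\text{and}\qquad\cL f(v)\le\Lambda\,\cL(f1_S)(v).
\end{equation}
By \eqref{young}, $Q^+(f,f)\lesssim A\,Lf$ everywhere. Let $I$ be the set of $\tau\in[\tau_0,t]$ for which $(\tau,v)$ is $\eps$-exceptional, and let $P=\exp(-\int_{\tau_0}^tLf(\tau,v)\,d\tau)$. Duhamel's formula gives
\begin{equation}\label{duhamel}
f(t,v)\le Pf(\tau_0,v)+(1-P)\,\eps A+CA\int_ILf(\tau,v)\,d\tau .
\end{equation}

\begin{lemma}\label{exclemma}
If $(\tau,v)$ is $\frac12$-exceptional and $\int f(\tau,w)\log^+(w^0/v^0)\,dw\le m\log M$, then $A\lesssim M^\beta e^{H(f(\tau))/m}$.
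\end{lemma}

\begin{proof}
Let $x=\mu(S_v)$, which is positive by \eqref{exc}. We have $m\ge Av^0x/(2\Lambda)$, so \eqref{exc} gives $v^0\cL f(v)\le2\Lambda^2mB(G_x)$. Apply Lemma \ref{gibbs} with $z=v$, $\lambda=v^0$ and $G=G_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} for $p=\infty$]
We can always take $M=\cE/m$ in Lemma \ref{exclemma}. If $A>C(\cE/m)^\beta A_0$ with $C$ large, there are thus no $\frac12$-exceptional points. Then \eqref{duhamel} with $\tau_0=0$ gives $A\le\max(A_0,A/2)$, a contradiction. Since $T$ is arbitrary, \eqref{meanenergy} follows.
\end{proof}

For the rest of the section we assume $0<k<1$ and $b\in L^{1/(1-k)}(\sph)$, which is case (ii) of Theorem \ref{main}. For $\lambda\ge1$ let
\[
\psi(E)=\min(E/\lambda,1),\qquad n_\lambda(t)=\int\psi(v^0)f(t,v)\,dv .
\]
This quantity cannot decay faster than a particle of energy at least $\lambda$ collides.

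\begin{lemma}\label{gronwall}
For every $z$ with $z^0\ge\lambda$, we have $n_\lambda'(t)\ge-C\,Lf(t,z)\,n_\lambda(t)$.
\end{lemma}

\begin{proof}
Let $E_-\le E_+$ be the energies $v^0,v_*^0$ in increasing order. We have
\[
-n_\lambda'=\frac12\int ff_*\big[\psi(v^0)+\psi(v_*^0)-\psi(v'^0)-\psi(v_*'^0)\big]\,dW .
\]
Since $\psi$ is nondecreasing and subadditive, the bracket is at most $\psi(E_-)$. It is nonpositive unless one of the outgoing energies is below $\lambda$.

By \eqref{energies}, when $\omega$ is uniform on $\sph$, each outgoing energy is uniform on a subinterval of $(0,E_-+E_+)$ with the same midpoint. So the set of $\omega$ for which one of them is below $\lambda$ has measure $\lesssim\lambda/E_+$. By H\"older's inequality, the integral of $b$ over this set is $\lesssim(\lambda/E_+)^k$. Hence
\[
-n_\lambda'\lesssim\lambda^k\iint ff_*\,q(v,v_*)\,E_-^k\psi(E_-)\,dv\,dv_* .
\]
By \eqref{quasi},
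\[
q(v,v_*)E_-^k\psi(E_-)\lesssim q(v,z)(v^0)^k\psi(v_*^0)+q(z,v_*)(v_*^0)^k\psi(v^0).
\]
Therefore $-n_\lambda'\lesssim\lambda^k\ell(z)\,n_\lambda\lesssim Lf(z)\,n_\lambda$.
\end{proof}

\begin{proposition}\label{twopoint}
Let $\Lambda_1\ge1$ and $\eta>0$. If $A/A_0$ is sufficiently large depending on $\Lambda_1$ and $\eta$, then for all $t\le T$,
\[
\int_{\{f(t)>A/\Lambda_1\}}(v^0)^kf(t,v)\,dv\le\eta N(t).
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $\Lambda_1$. Let $\eps=1/(4\Lambda_1)$ and assume $A_0\le\eps A$. Fix $t\le T$ and $\lambda\ge1$. We estimate the diameter of
\[
Z_\lambda=\{v:f(t,v)>A/\Lambda_1,\ \lambda\le v^0<2\lambda\}.
\]
Let $v_1,v_2\in Z_\lambda$. Let $\tau_0\in[0,t]$ be the smallest time such that
\begin{equation}\label{window}
\int_{\tau_0}^tLf(\tau,v_i)\,d\tau\le\log(1/\eps),\qquad i=1,2 .
\end{equation}
Either $\tau_0=0$, or equality holds for one of the two points, which we then call $v_2$. In both cases the first term of \eqref{duhamel} at $v_2$ is at most $\eps A$. Since $f(t,v_2)>4\eps A$, the set $I$ of $\eps$-exceptional times of $v_2$ in $[\tau_0,t]$ satisfies
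\[
\int_ILf(\tau,v_2)\,d\tau\gtrsim1 .
\]
Comparing with \eqref{window}, we find $\tau\in I$ with $Lf(\tau,v_1)\lesssim Lf(\tau,v_2)$.

At this time $\tau$, let $S$ be as in \eqref{exc} and put $x=\mu(S_{v_2})>0$. As $v_1^0\approx v_2^0$, we have
\[
\cL f(v_1)\lesssim\cL f(v_2)\lesssim A\,\Theta(x).
\]
Let $M\ge1$. If $A/A_0$ is large depending on $M$, then \eqref{HA} and Lemma \ref{noself}, applied to $S_{v_2}$, give $\cR\gtrsim MA^2x\,\Theta(x)$. Now \eqref{ptolemy} yields
\[
B(v_1,v_2)\lesssim M^{-1}B(G_x).
\]
By \eqref{scaling}, for any given $\kappa>0$ we can choose $M$ so that $V(g(v_1,v_2))\le\kappa x$.

On $S_{v_2}$ we have $f(\tau)\gtrsim A$ and $w^0\ge\lambda/2$, so $A\lambda x\lesssim n_\lambda(\tau)$. Lemma \ref{gronwall} with $z=v_2$ and \eqref{window} give $n_\lambda(\tau)\lesssim n_\lambda(t)$. We conclude that
\[
V(g(v_1,v_2))\lesssim\frac{\kappa\,n_\lambda(t)}{A\lambda}\qquad\text{for all }v_1,v_2\in Z_\lambda .
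\]
By Lemma \ref{geom}, $\mu(Z_\lambda)$ obeys the same bound. Hence
\[
\int_{Z_\lambda}(v^0)^kf(t,v)\,dv\lesssim A\lambda^{1+k}\mu(Z_\lambda)\lesssim\kappa\lambda^kn_\lambda(t).
\]
Since $0<k<1$, we have $\sum_{j\ge0}2^{jk}\min(2^{-j}E,1)\lesssim E^k$. Summing over $\lambda=2^j$ gives the bound $C\kappa N(t)$, and we take $\kappa=\eta/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $A/A_0$ is large. Let $(\tau,v)$ be $\frac12$-exceptional, with $\Lambda$ and $S$ as in \eqref{exc}. We prove three estimates at time $\tau$.

First, integrating \eqref{quasi} against $(z^0)^kf(z)\,dz$ gives $Nq(v,w)\lesssim\ell(v)+\ell(w)$. By the second inequality in \eqref{exc},
\[
N\ell(v)\lesssim N\int_Sq(v,w)(w^0)^kf\,dw\lesssim\ell(v)\int_S(w^0)^kf\,dw+\cR .
\]
Proposition \ref{twopoint} with $\Lambda_1=\Lambda$ allows us to absorb the first term on the right. Thus
\begin{equation}\label{f1}
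Lf(\tau,v)\lesssim(v^0)^k\,\cR/N .
\end{equation}

Second, by Jensen's inequality we may take $M=\big(1+N/(m(v^0)^k)\big)^{1/k}$ in Lemma \ref{exclemma}. With $\gamma=k/\beta$ and \eqref{HA}, this gives
\[
1+\frac N{m(v^0)^k}\gtrsim(A/A_0)^\gamma e^{\gamma\Delta(\tau)}.
\]
As $A/A_0$ is large, it follows that
\begin{equation}\label{f2}
\frac{(v^0)^k}N\lesssim\frac1m\Big(\frac{A_0}A\Big)^\gamma e^{-\gamma\Delta(\tau)} .
\end{equation}

Third, \eqref{exc} and \eqref{share} give $\cR\lesssim\cR(S)$. Since $A/\cK\ge A/A_0$ is large, Proposition \ref{production} with a small $\eps$ then gives
\begin{equation}\label{f3}
\cR\lesssim D(f(\tau))=m\Delta'(\tau),
\end{equation}
where the equality holds for almost every $\tau$.

Now fix $v$, and let $I\subset[0,T]$ be its set of $\frac12$-exceptional times. By \eqref{f1}--\eqref{f3},
\[
\int_ILf(\tau,v)\,d\tau\lesssim\Big(\frac{A_0}A\Big)^\gamma\int_0^T\Delta'e^{-\gamma\Delta}\,d\tau\le\frac1\gamma\Big(\frac{A_0}A\Big)^\gamma .
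\]
Inserting this in \eqref{duhamel} with $\tau_0=0$ and taking the supremum, we get
\[
A\le A_0+\frac A2+CA\Big(\frac{A_0}A\Big)^\gamma .
\]
This is impossible when $A/A_0$ exceeds a constant depending only on $a,b,c_0$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} R.~J. Alonso, E.~Carneiro, and I.~M. Gamba. Convolution inequalities for the Boltzmann collision operator. \emph{Comm. Math. Phys.}, 298:293--322, 2010.

\bibitem{AG} R.~J. Alonso and I.~M. Gamba. The Boltzmann equation for hard potentials with integrable angular transition: coerciveness, exponential tails rates, and Lebesgue integrability. arXiv:2211.09188.

\bibitem{AGT} R.~Alonso, I.~M. Gamba, and M.~Taskovi\'c. Exponentially-tailed regularity and time asymptotic for the homogeneous Boltzmann equation. arXiv:1711.06596.

\bibitem{An} H.~Andr\'easson. Regularity of the gain term and strong $L^1$ convergence to equilibrium for the relativistic Boltzmann equation. \emph{SIAM J. Math. Anal.}, 27:1386--1405, 1996.

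\bibitem{A83} L.~Arkeryd. $L^\infty$ estimates for the space-homogeneous Boltzmann equation. \emph{J. Statist. Phys.}, 31:347--361, 1983.

\bibitem{A84} L.~Arkeryd. Loeb solutions of the Boltzmann equation. \emph{Arch. Rational Mech. Anal.}, 86:85--97, 1984.

\bibitem{Ca} T.~Carleman. Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann. \emph{Acta Math.}, 60:91--146, 1933.

\bibitem{Gu} T.~Gustafsson. Global $L^p$-properties for the spatially homogeneous Boltzmann equation. \emph{Arch. Rational Mech. Anal.}, 103:1--38, 1988.

\bibitem{JSY} J.~W. Jang, R.~M. Strain, and S.-B. Yun. Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation. \emph{Arch. Ration. Mech. Anal.}, 241:149--186, 2021.

\bibitem{JY} J.~W. Jang and S.-B. Yun. Propagation of $L^p$ estimates for the spatially homogeneous relativistic Boltzmann equation. arXiv:2001.11672.

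\bibitem{LR} H.~Lee and A.~D. Rendall. The spatially homogeneous relativistic Boltzmann equation with a hard potential. \emph{Comm. Partial Differential Equations}, 38:2238--2262, 2013.

\bibitem{Li} P.-L. Lions. Compactness in Boltzmann's equation via Fourier integral operators and applications. I. \emph{J. Math. Kyoto Univ.}, 34:391--427, 1994.

\bibitem{Lu} X.~Lu. Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation. \emph{J. Statist. Phys.}, 96:765--796, 1999.

\bibitem{MV} C.~Mouhot and C.~Villani. Regularity theory for the spatially homogeneous Boltzmann equation with cut-off. \emph{Arch. Ration. Mech. Anal.}, 173:169--212, 2004.

\bibitem{S} R.~M. Strain. Coordinates in the relativistic Boltzmann theory. \emph{Kinet. Relat. Models}, 4:345--359, 2011.

\bibitem{SY} R.~M. Strain and S.-B. Yun. Spatially homogeneous Boltzmann equation for relativistic particles. \emph{SIAM J. Math. Anal.}, 46:917--938, 2014.

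\bibitem{Sz} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\end{thebibliography}

\end{document}
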